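\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title[Contracting saddles of typical flows]{Contracting saddles of typical flows\\ support no physical measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
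Arbitrarily small perturbations of a Rovella attractor make the Dirac measure at its contracting saddle a physical measure. We prove that this behaviour is exceptional among all flows, in every dimension and with no hypothesis on the dynamics away from the saddle. For almost every $C^r$ vector field, $2\le r<\infty$, Lebesgue almost every orbit spends a definite fraction of its time away from the contracting saddles. In almost every family with $k$ parameters the exceptions have Hausdorff dimension at most $k-1$, and this is sharp. It follows that, for almost every flow, the physical measures with negative sectional Lyapunov exponents are sinks, and the area contracting attracting sets are statistically stable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an Axiom A flow, the time averages of Lebesgue almost every orbit are described by finitely many measures, each carried by an attractor \cite{BR}. Palis \cite{Pa} proposed that a similar description should hold for typical systems, in a probabilistic sense. For flows there is an obstacle that appears even in the absence of chaos: orbits slow down near a saddle singularity, and the time lost there may outweigh all the rest of their history. This paper is about how often that happens.

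\subsection{Physical measures on singularities}

Let $M$ be a compact Riemannian manifold without boundary, of dimension $d\ge2$, and let $(X^t)_t$ be the flow of a vector field $X$ on $M$. A probability measure $\mu$ is \emph{physical} if the \emph{empirical measures}
$$
\mu_{x,T}=\frac1T\int_0^T\delta_{X^t(x)}\,dt
$$
converge weakly to $\mu$ for a set of points $x$ of positive Lebesgue measure, called its \emph{basin}. Order the eigenvalues $\lambda_1,\dots,\lambda_d$ at a singularity by decreasing real part. The singularity is a \emph{contracting saddle} if
$$
\lambda_1>0\quad\text{and}\quad\lambda_1+\re\lambda_2<0 .
$$
This is the condition that separates the attractors of Rovella \cite{Ro} from the classical Lorenz attractor.

Alves and Khan \cite{AK} showed that each Rovella parameter is a limit of parameters at which the Dirac measure on the saddle is physical. So contracting Lorenz flows are not statistically stable in the sense of \cite{AV}, although stability holds when one restricts to the Rovella parameters \cite{Ar2}. The flows found in \cite{AK} have an attracting homoclinic loop. Cycles of saddle connections can also make time averages diverge, as in Bowen's example \cite{Ta}.

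One cannot dismiss these phenomena by invoking the Kupka--Smale theorem. A Cherry flow with a contracting saddle has no saddle connection, and yet its physical measure is the Dirac measure at the saddle \cite{SV}; see \cite{SSV} for further examples of Dirac physical measures. The general results known to us that exclude such measures concern $C^1$ generic diffeomorphisms, and assume that the basin is dense in some open set \cite{GGS,Sa}. For flows, Ara\'ujo \cite{Ar} proved that an orbit with weak asymptotic contraction either converges to a sink or accumulates on a saddle with one unstable direction. Our results deal with the saddles left over by this alternative.

\subsection{Typical vector fields}

Fix an integer $r\ge2$. In Subsection~\ref{ss.probe} we define a random vector field $Z$, taking values in a compact set of $C^r$ vector fields. We say that a property holds for \emph{almost every} $C^r$ vector field if, for \emph{every} $C^r$ vector field $X$, it holds for $X+Z$ with probability one. This is the notion of prevalence of Hunt, Sauer and Yorke \cite{HSY}. In particular, such a property is $C^r$ dense.

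A finite set $S$ of saddles of $X$ is called \emph{statistically isolated} if there are an open neighbourhood $W$ of $S$ and $\eta>0$ such that:
\begin{enumerate}
\item[(S1)] $\liminf_{T\to\infty}\mu_{x,T}(M\setminus W)\ge\eta$ for Lebesgue almost every $x$;
\item[(S2)] $\limsup_{T\to\infty}\mu_{x,T}(M\setminus W)\ge\eta$ for every $x$ whose orbit does not converge to a point of $S$;
\item[(S3)] no regular orbit has both its $\alpha$-limit and its $\omega$-limit in $S$.
\end{enumerate}
By (S1), no physical measure is supported on $S$. Moreover, for almost every point, the empirical measures cannot even accumulate on a measure supported on $S$, as they do in Bowen's example. By (S2), the measures on $S$ are not limits of periodic measures, or of any other ergodic measures.

\begin{maintheorem}\label{th.A}
Almost every $C^r$ vector field on $M$ has finitely many contracting saddles, and they form a statistically isolated set.
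\end{maintheorem}

Nothing is assumed about hyperbolicity, domination, invariant foliations or orientability. The orbits in question may visit other singularities, horseshoes and homoclinic tangencies.

An invariant measure $\mu$ is \emph{sectionally contracting} if
$$
\lim_{t\to\infty}\frac1t\log\|\wedge^2DX^t(x)\|<0\quad\text{for $\mu$-almost every }x.
$$
By a \emph{sink} we mean a hyperbolic attracting singularity or periodic orbit. For a diffeomorphism, a physical measure with only negative Lyapunov exponents lies on a sink. The result of \cite{AK} shows that the analogue for flows is false. It is, however, almost always true.

\begin{maincorollary}\label{co.B}
For almost every $C^r$ vector field, every sectionally contracting physical measure is supported on a sink.
\end{maincorollary}

In the setting of the geometric models, no condition on the eigenvalues is needed. The next result covers expanding and contracting Lorenz attractors, twisted or not, with any number of singularities and of stable directions.

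\begin{maincorollary}\label{co.C}
The following holds for almost every $C^r$ vector field. Let $\sigma$ be a saddle, and assume that $d=2$ or that $\sigma$ belongs to an attracting set with a dominated splitting $E\oplus F$, where $\dim F=2$. Then $\delta_\sigma$ is not a physical measure.
\end{maincorollary}

An open set $U$ is a \emph{trapping region} if $X^t(\overline U)\subset U$ for all $t>0$. We call it \emph{area contracting} if $\|\wedge^2DX^T\|<1$ on $\bigcap_{t\ge0}X^t(\overline U)$ for some $T>0$. Such regions may contain Cherry attractors and attracting cycles of saddles. Still, the picture proposed by Palis holds in them.

\begin{maincorollary}\label{co.D}
For almost every $C^r$ vector field $X$ and every area contracting trapping region $U$ of $X$:
\begin{enumerate}
\item $U$ contains finitely many sinks, and each orbit in $U$ converges to a sink or to a saddle;
\item $X$ is statistically stable in $U$: if $X_n\to X$ in the $C^1$ topology and $\mu_n$ is a physical measure of $X_n$ supported in $U$, then each accumulation point of $(\mu_n)_n$ is a physical measure of $X$.
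\end{enumerate}
\end{maincorollary}

\subsection{Parametrised families}

We obtain Theorem~\ref{th.A} together with a finer statement. A \emph{$C^r$ family} is a family $(X_a)$ which is jointly $C^r$ in the point and in the parameter~$a$, the latter ranging over a neighbourhood of $[0,1]^k$.

\begin{maintheorem}\label{th.E}
Let $(X_a)$ be any $C^r$ family with $k\ge1$ parameters. With probability one, there is a set $\mathcal E\subset[0,1]^k$ of Hausdorff dimension at most $k-1$ such that, for $a\in[0,1]^k\setminus\mathcal E$, every finite set of contracting saddles of $X_a+Z$ is statistically isolated.
\end{maintheorem}

The bound is sharp, because attracting homoclinic loops occur along hypersurfaces of parameters in open sets of families. For $k=1$ it says that, in almost every family, the parameters with a Dirac physical measure at a contracting saddle form a set of dimension zero, whatever mechanism produces them.

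The closest earlier results are about systems that contract at every return. Gutierrez and Pires \cite{GuP} proved a $C^r$ closing lemma for surface flows with a contracting return map. Typical piecewise contractions are asymptotically periodic \cite{GaP,JL,NPR}, and in certain affine families the exceptions have dimension zero \cite{Ga}. From the theory of piecewise contractions we take the principle that there are too few itineraries to pay for an exponentially small probability. The use of a Hilbert cube of perturbations, with a different direction for each class of orbits, comes from Kaloshin and Hunt \cite{KH}.

In our setting the return map may expand, and the effects of a perturbation at successive visits may cancel. We therefore look only at a window of time of length proportional to $L$, just before an approach at distance $e^{-L}$ to a stable manifold. We perturb in a very small ball through which the orbit is about to pass. Any earlier visit to that ball is followed by a stay near the saddle, long enough to erase its effect. This gives transversality with no monotonicity assumption.

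The argument has limits. It does not decide whether a saddle with $\lambda_1+\re\lambda_2>0$ can typically support a physical measure when there is no dominated splitting. It does not exclude that a physical measure gives a saddle part of its mass, and it does not cover $r=\infty$.

\section{Flows near contracting saddles}

\subsection{The perturbations}\label{ss.probe}

Cover $M$ by finitely many open sets, each with a smooth orthonormal frame $E_1,\dots,E_d$ defined near its closure. Take $n_0\ge1$ such that every ball of radius $3e^{-n_0}$ lies in one of these sets. For $n\ge n_0$, choose an $e^{-n}$-dense subset of $M$ with at most $Ce^{dn}$ points. For each point $p$ in it, choose one of the frames on $B(p,3e^{-n})$ and a smooth function $\psi:M\to[0,1]$ with
$$
\psi=1\text{ on }B(p,2e^{-n}),\qquad\supp\psi\subset B(p,3e^{-n}),\qquad\|\psi\|_{C^r}\le Ce^{rn}.
$$
Let $\cV_n$ be the set of all vector fields $\psi E_i$ obtained in this way. We call $p$ the \emph{centre} of $\psi E_i$. Let also $\cV_0$ be a finite set of smooth vector fields whose $1$-jets span the space of $1$-jets at every point. Put $b=r+d+1$ and
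$$
Z_\omega=\sum_{V\in\cV_0}\omega_VV+\sum_{n\ge n_0}e^{-bn}\sum_{V\in\cV_n}\omega_VV,
$$
where the $\omega_V$ are independent and uniformly distributed in $[-1,1]$. The series converges uniformly in the $C^r$ norm. We denote by $(\Omega,\PP)$ the corresponding product space.

\begin{lemma}\label{le.generic}
For every $C^r$ vector field $X$ and almost every $\omega$, the eigenvalues at each singularity of $X+Z_\omega$ satisfy $\re(\lambda_i+\lambda_j)\neq0$ for all $i,j$. In particular, the singularities are hyperbolic and finite in number.
\end{lemma}

\begin{proof}
In local coordinates, the $1$-jets of singularities violating the condition form a semialgebraic set of codimension at least $d+1$. Fix the $\omega_V$ with $V\notin\cV_0$. The map sending $(x,(\omega_V)_{V\in\cV_0})$ to the $1$-jet of $X+Z_\omega$ at $x$ is a $C^1$ submersion. So the preimage of that set is a countable union of $C^1$ submanifolds of dimension less than $\#\cV_0$, and its projection to $[-1,1]^{\cV_0}$ has measure zero. Fubini's theorem concludes the proof.
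\end{proof}

\subsection{The local model}\label{ss.local}

From now on we fix a $C^r$ family $(X_a)$ with $k\ge0$ parameters, where $k=0$ means a single vector field. For $\theta=(a,\omega)\in[0,1]^k\times\Omega$ we write
$$
Y_\theta=X_a+Z_\omega .
$$
We use the maximum norm on the parameters $a$. Let $\Lambda$ be a bound for the covariant derivatives of all the $Y_\theta$.

Fix $\theta_0$ and a finite set $S$ of contracting saddles of $Y_{\theta_0}$. We work in a small neighbourhood $\Theta_0=A_0\times\Omega_0$ of $\theta_0$, with $A_0$ convex, on which $S$ has a hyperbolic continuation $S_\theta$. The letters $C$ and $c$ denote positive constants that are uniform on $\Theta_0$ and may change from line to line.

Near each $\sigma\in S$ take coordinates $(x,y)\in\R\times\R^{d-1}$ in which the linear part of $Y_{\theta_0}$ is $(\lambda_1x,Ay)$, with
$$
\langle Av,v\rangle<-\lambda_1|v|^2\quad\text{for all }v\ne0 .
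$$
Fix $R$ large in terms of this linear part, and let
$$
D=\{|x|\le R,\ |y|\le R\},\qquad Q=\{|x|\le2,\ |y|\le1\}.
$$
After rescaling the coordinates and shrinking $\Theta_0$, the boxes $D$ of different saddles are disjoint, and on a neighbourhood of $D$ each $Y_\theta$ is as $C^2$ close to the linear field as we wish. The local stable manifold of the saddle is then a graph $x=h_\theta(y)$ over $|y|\le R$, with $h_\theta$ small in the $C^2$ norm. We put
$$
\xi=\xi_\theta=x-h_\theta(y),\qquad N_\theta=\{|\xi|\le1,\ |y|\le1\}\subset Q,
$$
and call $N_\theta$ the \emph{block} of the saddle.

Write $Y_\theta=(F,G)$. The function $\dot\xi=F-Dh_\theta\,G$ vanishes for $\xi=0$. Its derivative with respect to $x$ is $\partial_xF-Dh_\theta\,\partial_xG$, which is $C^1$ close to $\lambda_1$. Hence the flow in $D$ has the form
$$
\dot\xi=u_\theta(\xi,y)\,\xi,\qquad\dot y=g_\theta(\xi,y),
$$
where $u_\theta$ is $C^1$ close to $\lambda_1$ and $g_\theta$ is $C^1$ close to $Ay$. Set $H_\theta=g_\theta/u_\theta$. We thus obtain constants $0<\lambda_-<\lambda_+$ and $\alpha>1$, common to all the saddles in $S$, such that:
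\begin{enumerate}
\item[(L1)] $\lambda_-\le u_\theta\le\lambda_+$ on $D$;
\item[(L2)] on $N_\theta$ we have $|H_\theta|\le C$ and $\langle D_yH_\theta\,v,v\rangle\le-\alpha|v|^2$ for all $v$;
\item[(L3)] if $q\in N_\theta$ and $|y(q)|=1$, then for $|t|\le5$ the point $Y_\theta^t(q)$ stays in $\frac12D$, and $\frac{d}{dt}|y|\le-c$ along this piece of orbit.
\end{enumerate}

We say that $\theta=(a,\omega)$ and $\theta'=(a',\omega')$ in $\Theta_0$ are \emph{compatible} if $Z_\omega=Z_{\omega'}$ on all the boxes $Q$. In this case:
\begin{enumerate}
\item[(L4)] $|h_\theta(y)-h_{\theta'}(y)|+|H_\theta(\xi,y)-H_{\theta'}(\xi,y)|\le C|a-a'|$ whenever $|\xi|,|y|\le1$.
\end{enumerate}
Indeed, over $|y|\le1$ the graph of $h_\theta$ is the set of points whose forward orbit stays in $Q$. So replacing $\omega'$ by $\omega$ changes neither $h_{\theta'}$ nor $H_{\theta'}$ in this region. For fixed $\omega$, the stable manifold theorem with parameters shows that $h_\theta(y)$ is $C^2$ in $(a,y)$, with uniform bounds, and (L4) follows.

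\subsection{Sojourns and free periods}

A \emph{sojourn} of an orbit is a maximal time interval during which it stays in a block. All other times are \emph{free}. A sojourn with a finite left end starts at an \emph{entry point}, where $|y|=1$. By (L3), it is preceded by at least $5$ units of free time. A sojourn with a finite right end finishes at an \emph{exit point}, on one of the two \emph{faces} $\xi=\pm1$. A sojourn is unbounded to the right exactly when $\xi=0$, and then the orbit converges to the saddle. By (L1),
\begin{equation}\label{eq.depth}
|\xi(p)|\le e^{-\lambda_-\ell}\quad\text{if the orbit of $p$ stays in the block during }[0,\ell].
\end{equation}

The next lemma is a form of the classical contraction of the passage near a saddle with negative saddle value; see \cite{SSTC}. It requires no linearisation.

\begin{lemma}\label{le.contract}
Let $\kappa=(\alpha-1)\lambda_-$, and let $\theta,\theta'$ be compatible. Consider points $p,p'$ in the blocks of the same saddle whose orbits, under $Y_\theta$ and $Y_{\theta'}$ respectively, stay there for a time at least $\ell$ and then leave through corresponding faces, at points $w,w'$. Then
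$$
\dist(w,w')\le C\left(e^{-\kappa\ell}\dist(p,p')+|a-a'|\right).
$$
\end{lemma}

\begin{proof}
Let $(\xi_0,y_0)$ and $(\xi_0',y_0')$ be the coordinates of $p$ and $p'$, each in its own system. We may assume that $0<\xi_0\le\xi_0'$. With $\Delta=\dist(p,p')+|a-a'|$, property (L4) gives $|\xi_0-\xi_0'|+|y_0-y_0'|\le C\Delta$.

Use $\log\xi$ as time, so that $dy/d\log\xi$ equals $H_\theta$ along the first orbit and $H_{\theta'}$ along the second. While the first orbit goes from the level $\xi_0$ to the level $\xi_0'$, its coordinate $y$ moves by at most
$$
\min\left\{2,\ C\log\frac{\xi_0'}{\xi_0}\right\}\le C\,\frac{\xi_0'-\xi_0}{\xi_0'}.
$$
So $|y-y'|\le C\Delta/\xi_0'$ at the level $\xi_0'$. From there on we compare the two orbits at equal levels. By (L2) and (L4),
$$
\frac{d}{d\log\xi}|y-y'|\le-\alpha|y-y'|+C|a-a'|.
$$
At $\xi=1$ this gives $|y-y'|\le C(\xi_0')^{\alpha-1}\Delta+C|a-a'|$. The result follows from \eqref{eq.depth} and (L4).
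\end{proof}

For the free periods we only use Gronwall's inequality: with $Y=Y_\theta$ and $Y'=Y_{\theta'}$,
\begin{equation}\label{eq.gronwall}
\dist\big(Y^T(w),Y'^{\,T}(w')\big)\le e^{\Lambda T}\left(\dist(w,w')+\int_0^T|Y-Y'|(Y^t(w))\,dt\right).
\end{equation}
Note that the integral is taken along the first orbit only.

\begin{lemma}\label{le.entry}
Suppose that $q=Y^T(w)$ and $q'=Y'^{\,T'}(w')$ are entry points of the blocks of the same saddle, and that $|T-T'|\le1$. Then
$$
\dist(q,q')\le C\dist\big(Y^T(w),Y'^{\,T}(w')\big).
$$
\end{lemma}

\begin{proof}
Let $q''=Y'^{\,T}(w')=Y'^{\,T-T'}(q')$. Since $|y(q)|=|y(q')|=1$, property (L3) gives
$$
c\,|T-T'|\le\big||y(q'')|-1\big|\le C\dist(q,q'').
$$
As $\dist(q',q'')\le C|T-T'|$, the lemma follows.
\end{proof}

\section{Physical measures for the flows}

In this section we prove Theorems~\ref{th.A} and~\ref{th.E}, assuming Proposition~\ref{pr.main} below. We keep the setting of Subsection~\ref{ss.local}, and put $K=1+1/\kappa$.

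\begin{definition}
Let $0<\eps<1$ and $L\in\mathbb N$. An \emph{$(\eps,L)$-window} of $Y_\theta$ is a piece of orbit $(Y_\theta^t(q))_{-KL\le t\le0}$ whose total free time is at most $\eps L$, and which ends at an entry point $q$ with $|\xi_\theta(q)|\le e^{-L}$.
\end{definition}

\begin{proposition}\label{pr.main}
Given $\beta>0$, there is $\eps>0$ such that, for every large $L$ and every cube $I\subset[0,1]^k$ of side at most $e^{-L}$,
$$
\PP\big\{\omega:\text{ for some $a\in I$, $(a,\omega)\in\Theta_0$ and $Y_{(a,\omega)}$ has an $(\eps,L)$-window}\big\}\le e^{-(1-\beta)L}.
$$
\end{proposition}

The link with time averages is a covering argument. It applies even when no single sojourn is comparable with the time already elapsed.

\begin{lemma}\label{le.cover}
Let $\theta\in\Theta_0$. If there are $\eps>0$ and $L_0\ge1$ such that $Y_\theta$ has no $(\eps,L)$-window with $L\ge L_0$, then $S_\theta$ is statistically isolated.
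\end{lemma}

\begin{proof}
A regular orbit with both limit sets in $S_\theta$ has finite total free time, and its last sojourn starts at an entry point with $\xi=0$. It would give an $(\eps,L)$-window for every large $L$. This proves (S3).

Let $W$ be the union of the interiors of the blocks, and set
$$
\Gamma=1+\frac{2d\Lambda}{\lambda_-},\qquad c_1=\min\left\{\lambda_-,\frac1{K\Gamma}\right\},\qquad\ell_1=\frac{2L_0}{c_1}.
$$
Take a point $x$ whose orbit does not converge to $S_\theta$, and let $\mathcal F$ be its set of free times. At these times the orbit is outside $W$. By \eqref{eq.depth} and the hypothesis, every sojourn $[s,s+\ell]$ satisfies
\begin{equation}\label{eq.before}
|\mathcal F\cap[s-KL,s]|>\eps L\quad\text{for all integers }L_0\le L\le\lambda_-\ell .
\end{equation}

Suppose first that, for some $s_0\ge5$,
\begin{equation}\label{eq.tame}
\ell\le\Gamma s\quad\text{for every sojourn $[s,s+\ell]$ with }s\ge s_0 .
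\end{equation}
To each of these sojourns we attach an interval $J\subset[0,\infty)$ containing it. If $\ell<\ell_1$, let $J=[s-5,s+\ell]$. The density of $\mathcal F$ in $J$ is at least $5/(5+\ell_1)$. If $\ell\ge\ell_1$, let $L=\lfloor c_1\ell\rfloor$ and $J=[s-KL,s+\ell]$. Then $KL\le s$ and $L\ge c_1\ell/2\ge L_0$. By \eqref{eq.before}, the density of $\mathcal F$ in $J$ is at least $\eps/(K+2/c_1)$. Let $\eta_1$ be the smaller of these two bounds.

Given $T$, consider the finitely many intervals $J$ with $s_0\le s\le T$, and cut them at $T$. This does not decrease the densities. Some subfamily has the same union and covers each point at most twice, so the union has length at most $2|\mathcal F\cap[0,T]|/\eta_1$. The sojourns starting before $s_0$ occupy a bounded part of $[0,\infty)$. Therefore
$$
\liminf_{T\to\infty}\frac{|\mathcal F\cap[0,T]|}{T}\ge\frac1{1+2/\eta_1}.
$$

If \eqref{eq.tame} fails for every $s_0$, there are sojourns with $s$ arbitrarily large and $\ell>s$. Taking $L=\lfloor c_1s\rfloor$ in \eqref{eq.before}, we get
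$$
\limsup_{T\to\infty}\frac{|\mathcal F\cap[0,T]|}{T}\ge\eps c_1 .
$$
The two cases together give (S2).

Stable manifolds of saddles have zero volume. So, for (S1), it is enough to check that almost every $x$ satisfies \eqref{eq.tame} for some $s_0$. Suppose that a sojourn starts at $s\in[j,j+1]$, with $j\ge1$, and has length greater than $\Gamma s$. Then $Y_\theta^{j+1}(x)$ lies in a block and has $|\xi|\le e^{-\lambda_-(\Gamma j-1)}$. The set of such points $x$ has volume at most $Ce^{d\Lambda j}e^{-\lambda_-\Gamma j}$. This is summable in $j$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th.A} and~\ref{th.E}]
For each $m$, the tuples $(\theta,\sigma_1,\dots,\sigma_m)$ formed by a parameter and $m$ distinct contracting saddles of $Y_\theta$ constitute a separable metric space. Hyperbolic continuation provides a neighbourhood of each tuple. Hence countably many of the pairs $(\Theta_0,S)$ of Subsection~\ref{ss.local} account for all $\theta$ and all finite sets of contracting saddles, and it suffices to deal with one pair.

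Take $0<\beta<1/2$, and let $\eps$ be given by Proposition~\ref{pr.main}. Cover $[0,1]^k$ by at most $Ce^{kL}$ cubes of side at most $e^{-L}$. Let $n_L(\omega)$ be the number of cubes for which the event in the proposition occurs. Its expectation is at most $Ce^{(k-1+\beta)L}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
$$
n_L(\omega)\le e^{(k-1+2\beta)L}\quad\text{for all large }L.
$$

If $k=0$, this means that $n_L(\omega)=0$ for large $L$. Lemmas~\ref{le.generic} and~\ref{le.cover} then give Theorem~\ref{th.A}.

Let $k\ge1$. By Lemma~\ref{le.cover}, a parameter $a$ for which $S_{(a,\omega)}$ is not statistically isolated belongs to one of the $n_L(\omega)$ cubes for infinitely many $L$. These parameters therefore form a set of Hausdorff dimension at most $k-1+2\beta$. Letting $\beta\to0$ along a sequence, we obtain Theorem~\ref{th.E}.
\end{proof}

\section{The set of exceptional parameters}

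Here we prove Proposition~\ref{pr.main}. The number $\eps$ is small, and $L$ is large depending on $\eps$. Constants are independent of both. We write $\delta=e^{-L}$.

\subsection{Itineraries}

Consider an $(\eps,L)$-window. Let $[s_1,t_1],\dots,[s_m,t_m]$ be, in increasing order, the nonempty intersections of the sojourns with $[-KL,0)$. Put $s_{m+1}=0$ and
$$
\ell_j=t_j-s_j,\qquad T_j=s_{j+1}-t_j,\qquad1\le j\le m.
$$
Since $T_j\ge5$, the definition of a window gives
\begin{equation}\label{eq.sums}
1\le m\le\eps L,\qquad\sum_{j=1}^mT_j\le\eps L,\qquad\sum_{j=1}^m\ell_j\ge(K-\eps)L\ge\frac L\kappa .
\end{equation}
The \emph{itinerary} of the window consists of the number $m$, the saddle whose block is entered at time $0$ and, for each $j\le m$, the saddle and the exit face of the $j$-th sojourn together with the integers $\lfloor\ell_j\rfloor$ and $\lfloor T_j\rfloor$.

\begin{lemma}\label{le.count}
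For large $L$, the $(\eps,L)$-windows of all the fields $Y_\theta$ with $\theta\in\Theta_0$ have at most $e^{\gamma(\eps)L}$ different itineraries, where $\gamma(\eps)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The $2m$ integers are nonnegative and their sum is at most $KL$. So the number of itineraries is at most
$$
\sum_{m\le\eps L}(2\,\#S)^{m+1}\binom{\lfloor KL\rfloor+2m}{2m},
$$
and the claim follows from Stirling's formula.
\end{proof}

\subsection{Adapted perturbations}

Let $B\ge1$ be a constant, to be fixed in \eqref{eq.B}, and put
$$
\tau=B\eps L,\qquad n=\lceil2\lambda_+\tau\rceil,\qquad\rho=e^{-n}.
$$
For small $\eps$ and large $L$ we have $n_0\le n\le L$. In particular, $\delta\le\rho$.

Given a window of $Y_\theta$ ending at $q$, let $z=Y_\theta^{-1}(q)$. By (L3), the point $z$ lies in $\frac12D$, at distance at least $c$ from all the boxes $Q$. Since $\partial\xi_\theta/\partial x=1$, there is $c_0>0$ such that every orthonormal frame at a point of $D$ has a vector $E_i$ with $|d\xi_\theta(E_i)|\ge2c_0$. We say that $V=\psi E_i\in\cV_n$ is \emph{adapted} to the window if its centre is within distance $\rho$ of $z$, and $|d\xi_\theta(E_i)|\ge2c_0$ at $z$.

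Every window has an adapted field $V$. For large $L$, the support of $V$ is contained in $D$ and is disjoint from the boxes $Q$. Moreover, as $\xi_\theta$ has bounded $C^2$ norm,
\begin{equation}\label{eq.sign}
d\xi_\theta(E_i)\text{ has constant sign and modulus at least $c_0$ on }\supp V.
\end{equation}

\begin{lemma}\label{le.visits}
Let $V$ be adapted to a window of $Y=Y_\theta$ ending at $q$. For large $L$:
\begin{enumerate}
\item $\int_0^T|V(Y^t(w))|\,dt\le C\rho\,(T+1)$ for all $w\in M$ and $T\ge0$;
\item $Y^t(q)\notin\supp V$ for $-\tau\le t\le-4$.
\end{enumerate}
The constant $C$ does not depend on $B$.
\end{lemma}

\begin{proof}
An orbit starting in $\supp V$ stays $C\rho$-close to the orbit of $z$ during two units of time. By (L3), $|y|$ decreases along it at a rate bounded from below. So it spends a time at most $C\rho$ in $\supp V$ during these two units. This gives (1).

Suppose now that $Y^t(q)\in\supp V$, with $-\tau\le t\le-4$. Then $Y^{t+2}(q)$ is $C\rho$-close to $Y^1(q)$, a point with $|y|\le1-c$ and $|\xi|\le C\delta$. Hence $Y^{t+2}(q)$ lies in the block and has $|\xi|\le C\rho$. By (L1), the orbit remains in the block for a time at least $(n-\log C)/\lambda_+\ge\tau$. It is thus in the block at time $-1$, which contradicts $z\notin Q$.
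\end{proof}

\subsection{Transversality}

We now show that an itinerary almost determines the coefficient of an adapted field.

\begin{lemma}\label{le.trans}
There is $C_1>0$ with the following property. Let $\theta=(a,\omega)$ and $\theta'=(a',\omega')$ in $\Theta_0$ have $(\eps,L)$-windows with the same itinerary, and let $V$ be adapted to both. Assume that $|a-a'|\le\delta$, and that $\omega$ and $\omega'$ differ only in the coordinate $V$. If $L$ is large, then
$$
|\omega_V-\omega'_V|\le e^{C_1\eps L}\,\delta .
$$
\end{lemma}

\begin{proof}
Write $Y=Y_\theta$ and $Y'=Y_{\theta'}$, and use primes for the data of the second window. We have
$$
Y'=Y+\zeta V+(X_{a'}-X_a),\qquad\zeta=(\omega_V'-\omega_V)\rho^b .
$$
The parameters $\theta$ and $\theta'$ are compatible, because $V$ vanishes on the boxes $Q$.

\emph{Step 1: the two orbits are close before their last visit to $\supp V$.} Let $p_j$ and $w_j$ be the positions of the first orbit at times $s_j$ and $t_j$. For $1\le j\le m$ let $\Delta_j=\dist(p_j,p_j')$. We stop the last free period $4$ units of time early, and set
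$$
p=Y^{T_m-4}(w_m)=Y^{-4}(q),\qquad\tilde p=Y'^{\,T_m-4}(w_m'),\qquad\Delta_{m+1}=\dist(p,\tilde p).
$$
Let $\chi_j=1$ if the first orbit meets $\supp V$ at some time $t\le-4$ in $[t_j,s_{j+1}]$, and let $\chi_j=0$ otherwise.

Lemma~\ref{le.contract}, applied with $\ell=\lfloor\ell_j\rfloor$, gives
$$
\dist(w_j,w_j')\le C\big(e^{-\kappa\ell_j}\Delta_j+\delta\big).
$$
For the following free period we use \eqref{eq.gronwall} and Lemma~\ref{le.visits}(1). When $j<m$ we also use Lemma~\ref{le.entry}, which applies because $|T_j-T_j'|\le1$. As $T_j\ge5$, constants and factors $T_j+1$ can be absorbed in the exponential. We obtain $\Lambda_1>0$, independent of $B$, such that
\begin{equation}\label{eq.rec}
\Delta_{j+1}\le e^{\Lambda_1T_j}\left(e^{-\kappa\ell_j}\Delta_j+\delta+\chi_j|\zeta|\rho\right),\qquad1\le j\le m.
\end{equation}

If $\chi_j=1$, then $t_j<-\tau$ by Lemma~\ref{le.visits}(2), and so $\sum_{i>j}\ell_i\ge\tau-\eps L$. We iterate \eqref{eq.rec}, using \eqref{eq.sums}, $\Delta_1\le C$ and $m\le e^{\eps L}$. This yields
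$$
\Delta_{m+1}\le e^{(\Lambda_1+1)\eps L}\left(C\delta+e^{-\kappa(B-1)\eps L}|\zeta|\rho\right).
$$
We now choose
\begin{equation}\label{eq.B}
B=1+\frac{\Lambda_1+2}{\kappa},
\end{equation}
and get
\begin{equation}\label{eq.upper}
\dist(p,\tilde p)\le Ce^{(\Lambda_1+1)\eps L}\delta+e^{-\eps L}|\zeta|\rho .
\end{equation}

\emph{Step 2: the last visit separates them.} We have $\tilde p=Y'^{\,-t_*}(q')$, where $t_*=4+T_m'-T_m$ belongs to $[3,5]$. By (L3), the curve $\varphi(t)=Y'^{\,t}(q')$ lies in $D$ for $-t_*\le t\le0$. We follow along it the coordinate $\xi=\xi_\theta$ of the \emph{first} vector field:
$$
\frac{d}{dt}\,\xi(\varphi(t))=u_\theta\,\xi+\zeta\,d\xi(V)+O(\delta).
$$
By variation of constants,
\begin{equation}\label{eq.variation}
\xi(q')=J(-t_*)\,\xi(\tilde p)+\zeta\int_{-t_*}^0J(t)\,d\xi(V)(\varphi(t))\,dt+O(\delta),
\end{equation}
where $J(t)=\exp\int_t^0u_\theta(\varphi(s))\,ds$ lies between $1$ and $e^{5\lambda_+}$.

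By \eqref{eq.sign}, the integrand does not change sign. The point $\varphi(-1)=z'$ is within distance $\rho$ of the centre of $V$. So $\varphi$ spends a time at least $c\rho$ in the region where $\psi=1$, and the integral has modulus at least $c\rho$.

On the other hand, $|\xi(q')|\le C\delta$ by (L4). Also $|\xi(p)|\le\delta$ by (L1), and hence $|\xi(\tilde p)|\le\delta+C\dist(p,\tilde p)$. From \eqref{eq.variation} and \eqref{eq.upper} we deduce that
$$
|\zeta|\rho\le C\big(\delta+\dist(p,\tilde p)\big)\le Ce^{(\Lambda_1+1)\eps L}\delta+Ce^{-\eps L}|\zeta|\rho .
$$
For large $L$, the last term is at most half of the left hand side. Thus
$$
|\omega_V-\omega_V'|\le Ce^{(\Lambda_1+1)\eps L}\rho^{-b-1}\delta .
$$
Since $n\le2\lambda_+B\eps L+1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.main}]
Fix an itinerary and a field $V\in\cV_n$. Consider the set of $\omega$ such that, for some $a\in I$ with $(a,\omega)\in\Theta_0$, the field $Y_{(a,\omega)}$ has a window with this itinerary to which $V$ is adapted. This set is the projection of a Borel set, and so it is measurable for the completion of $\PP$. By Lemma~\ref{le.trans}, it meets each line in the direction of $\omega_V$ in a set of diameter at most $e^{C_1\eps L}\delta$. By Fubini's theorem, the same number bounds its probability.

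Every window has an itinerary and an adapted field, and $\#\cV_n\le Ce^{dn}$. By Lemma~\ref{le.count}, the probability in the proposition is at most
$$
C\exp\Big(\big(\gamma(\eps)+2d\lambda_+B\eps+C_1\eps-1\big)L\Big).
$$
It remains to take $\eps$ so small that $\gamma(\eps)+2d\lambda_+B\eps+C_1\eps<\beta$.
\end{proof}

\section{Sinks and statistical stability}

We finish with the three corollaries. Throughout, $X$ satisfies the conclusions of Theorem~\ref{th.A} and Lemma~\ref{le.generic}, and $S$ is its set of contracting saddles.

\begin{lemma}\label{le.components}
Every sectionally contracting invariant measure of $X$ is carried by the union of $S$ and the sinks.
\end{lemma}

\begin{proof}
By ergodic decomposition we may assume that the measure is ergodic. If it sits on a singularity, then $\re(\lambda_1+\lambda_2)<0$ there. Being hyperbolic, the singularity is a sink or a contracting saddle.

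Otherwise the flow direction has exponent zero. The sum of the two largest exponents is negative, so the remaining $d-1$ exponents are negative. For a $C^1$ vector field with nondegenerate singularities, a non-atomic ergodic measure with $d-1$ negative exponents is supported on a periodic orbit; see \cite[Proposition~9.1]{CY}. This orbit is then a sink.
\end{proof}

The sinks have disjoint open basins, so there are at most countably many. If a limit of the empirical measures of $x$ gives positive mass to a sink, then the orbit of $x$ enters its basin and converges to it.

\begin{proof}[Proof of Corollary~\ref{co.B}]
Let $\mu$ be physical and sectionally contracting. By (S1), we have $\mu(S)<1$. By Lemma~\ref{le.components}, $\mu$ gives positive mass to some sink. The points in the basin of $\mu$ converge to this sink, which therefore supports $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co.C}]
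Assume that $\delta_\sigma$ is physical. We claim that $\re(\lambda_1+\lambda_2)\le0$.

Let first $d=2$. The integral of $|\det DX^n|$ over $M$ does not depend on $n$. By the Borel--Cantelli lemma, $\limsup\frac1n\log|\det DX^n|\le0$ almost everywhere. On the basin of $\delta_\sigma$ this limit is the divergence at $\sigma$, and the claim follows.

In the other case we use a theorem of Crovisier, Yang and Zhang \cite{CYZ}; see also \cite{CCE}. It concerns a $C^1$ diffeomorphism $f$ and a compact invariant set with a dominated splitting $E\oplus F$. It states that, for Lebesgue almost every point whose $\omega$-limit lies in that set, each limit $\mu$ of the empirical measures satisfies
$$
h_\mu(f)\ge\int\log|\det Df|_F|\,d\mu .
$$
The points in the basin of $\delta_\sigma$ have their $\omega$-limit in the attracting set, and their empirical measures for $f=X^1$ also converge to $\delta_\sigma$. The inequality becomes $0\ge\re(\lambda_1+\lambda_2)$, as claimed.

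Lemma~\ref{le.generic} excludes equality. So $\sigma\in S$, which contradicts (S1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co.D}]
All invariant measures in $\overline U$ are sectionally contracting, and Lemma~\ref{le.components} applies to them. If an orbit in $U$ does not converge to a sink, then all limits of its empirical measures are carried by $S$. By (S2), the orbit converges to a point of $S$.

Suppose that $U$ contains infinitely many periodic sinks, and take a limit $\mu$ of their invariant measures along a sequence of distinct sinks. The basin of any given sink is open and contains at most one term of the sequence. Hence $\mu$ gives no mass to sinks, and $\mu(S)=1$. But (S2), applied to the periodic orbits, gives $\mu(M\setminus W)\ge\eta$. This contradiction proves (1).

For (2), choose for each sink $\gamma\subset U$ an open neighbourhood $B_\gamma$ which, for large $n$, lies in the basin of the continuation $\gamma_n$ of $\gamma$. By (1) and (S3), both unstable separatrices of each saddle $\sigma\in U$ converge to sinks. Hence $\sigma$ has an open neighbourhood $B_\sigma$ with the following property: for large $n$, each orbit of $X_n$ through $B_\sigma$ either converges to the continuation of $\sigma$ or enters some $B_\gamma$. Let $\mathcal B$ be the union of all these neighbourhoods.

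Every invariant measure of $X$ in $\overline U$ gives full mass to the open set $\mathcal B$. As the accumulation points of $(\mu_n)_n$ are such measures, $\mu_n(\mathcal B)>0$ for large $n$. Every point in the basin of $\mu_n$ then visits $\mathcal B$, and almost every such point converges to some $\gamma_n$. So $\mu_n$ is the invariant measure on one of the finitely many sinks $\gamma_n$. Each accumulation point of $(\mu_n)_n$ is therefore the invariant measure on a sink of $X$, which is physical.
\end{proof}

\end{document}
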